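\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Kh}{K^{\frac12}}
\newcommand{\db}{\overline{\partial}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\title{\Large\bf The optimal scalar curvature estimate for the Dolbeault operator on Hermitian spin surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We show that every eigenvalue $\lambda$ of the Dolbeault operator of a compact Hermitian spin surface satisfies $\lambda^2\ge\frac18\mu\ge\frac18\inf s$, where $s$ is the scalar curvature and $\mu$ is the first eigenvalue of the Yamabe operator. Nothing is assumed about the conformal scalar curvature $k$, and the constant $\frac18$ is sharp. We describe all surfaces with $\lambda^2=\frac18\mu>0$. We also find the best estimate under the conditions $s\ge a>0$, $k\ge b$ for all $a$ and $b$, and list its limiting manifolds for $-2a\le b\le\frac47a$.
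\\[3mm]
{\bf MS classification:} 53C27; 53C55; 58J50
\end{abstract}

\section{Introduction}

On a compact spin manifold of positive scalar curvature $s$ the spectrum of the Dirac operator has a gap around zero. Its optimal size in terms of $\inf s$ was found by Friedrich \cite{F}, and Hijazi \cite{Hij} showed that $\inf s$ can be replaced by the first eigenvalue of the Yamabe operator. For K\"ahler surfaces the optimal bound is Kirchberg's $\lambda^2\ge\frac12\inf s$ \cite{K}.

A spin structure on a Hermitian surface $(M,g,J)$ amounts to a holomorphic square root $\Kh$ of the canonical bundle \cite{H}. Its Dolbeault operator $\Box=\sqrt2(\db+\db^*)$ differs from the Dirac operator unless $g$ is K\"ahler. Throughout, $M$ is compact and connected, and $\lambda$ is an eigenvalue of $\Box$ of least absolute value. Alexandrov, Grantcharov and Ivanov \cite{AGI} proved that $\lambda\ne0$ if $s>0$. They asked for an estimate of $\lambda$ under this assumption, and for the limiting manifolds. They obtained estimates under a sign condition on the conformal scalar curvature $k$:
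\begin{equation}\label{old}
\lambda^2\ge\tfrac16\inf\nolimits_M s\quad\text{if }k\ge0,\qquad\qquad
\lambda^2\ge\tfrac12\inf\nolimits_M k\quad\text{if }k>0 .
\end{equation}
Alexandrov \cite{A} studied the limiting manifolds of the second inequality. Other estimates, obtained by deforming the spinor connection or by twistor methods, require the Bismut connection to have parallel torsion \cite{AFK,ABK}. We know of no earlier estimate which assumes only $s>0$. In this paper we give the optimal one.

The limiting manifolds are Hopf surfaces $\C^2_*/\Gamma$, where $\C^2_*=\C^2\setminus\{0\}$. Suppose that every $\gamma\in\Gamma$ has constant positive complex Jacobian $j(\gamma)$. The {\it standard spin structure} is then the one for which $e=(dz_1\wedge dz_2)^{1/2}$ satisfies $\gamma^*e=\sqrt{j(\gamma)}\,e$. For a Hermitian metric $g_0$ on $\C^2_*$ we write $\det g_0$ for the determinant of its Hermitian matrix in the coordinates $z_1,z_2$.

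\begin{theo}\label{th1}
Let $(M,g,J)$ be a compact Hermitian spin surface and let $\mu$ be the first eigenvalue of the Yamabe operator $6\Delta+s$. Then
\begin{equation}\label{main}
\lambda^2\ge\tfrac18\,\mu\ge\tfrac18\inf\nolimits_M s .
\end{equation}
Moreover, the following conditions are equivalent:

(i) $\lambda^2=\frac18\mu>0$.

(ii) $M$ is a Hopf surface $\C^2_*/\Gamma$ with constant positive Jacobians $j(\gamma)$ and the standard spin structure, and
$$g=c\,\hat s\,\hat g,\qquad \hat g=\frac{g_0}{\det g_0}.$$
Here $c>0$ is a constant and $g_0$ is a K\"ahler metric on $\C^2_*$ such that $\gamma^*g_0=j(\gamma)^2g_0$ for all $\gamma\in\Gamma$ and the scalar curvature $\hat s$ of $\hat g$ is positive.

In this case $\lambda^2=\frac18\inf_M s$ iff $\hat s$ is constant. Such surfaces exist.
\end{theo}

The metrics $\hat g$ are Levi-Civita Ricci-flat in the sense of Liu and Yang \cite{LY}.

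The inequalities (\ref{old}) and (\ref{main}) belong to one family of sharp estimates. Write the metric of the unit sphere $S^3$ as $\eta^2+g_H$, where $\eta$ is the standard contact form. Put $r=|z|$ and
$$g_q=q\big((d\log r)^2+\eta^2\big)+g_H,\qquad q>0 .$$
By a {\it Berger--Hopf surface of parameter $q$} we mean a quotient of $\C^2_*$ by a discrete cocompact subgroup of $\R_+\cdot SU(2)$, with a constant multiple of $g_q$ and the standard spin structure.

\begin{theo}\label{th2}
Let $a>0$ and $b\in\R$. On a compact Hermitian spin surface with $s\ge a$ and $k\ge b$ we have
\begin{equation}\label{two}
\lambda^2\ge F(a,b):=\begin{cases}
\dfrac a8, & b\le-2a,\\[2mm]
\dfrac{(4a-b)^2}{96(a-b)}, & -2a\le b\le\frac47a,\\[3mm]
\dfrac b2, & b\ge\frac47a .
\end{cases}
\end{equation}
For every $(a,b)$ there is such a surface with $\lambda^2=F(a,b)$. If $-2a\le b\le\frac47a$ and $b\ne0$, equality holds exactly for the Berger--Hopf surfaces of parameter $q=\frac{4(a-b)}{4a-b}$, scaled so that $s=a$.
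\end{theo}

We have $F(a,0)=\frac a6$, and the limiting manifolds for $b=0$ are listed in \cite{AGI}. For $0<b<\frac47a$ the number $F(a,b)$ is strictly greater than both $\frac a6$ and $\frac b2$. For $b<0$ neither inequality in (\ref{old}) applies.

Theorem~\ref{th1} reduces the equality $\lambda^2=\frac18\inf s$ to the equation $\hat s=\text{const}$. We solve this equation under a one-sided condition on the Lee form $\theta$.

\begin{theo}\label{th3}
Suppose that $\lambda^2=\frac18\inf_M s>0$. Then $s$ is constant and the mean value of $|\theta|^2$ is $2s$. If $|\theta|^2\ge\frac34s$ everywhere, in particular if $\theta$ is co-closed, then $M$ is a Berger--Hopf surface of parameter $2$.
\end{theo}

We have not been able to decide whether the condition on $\theta$ can be dropped from Theorem~\ref{th3}. It plays no role in the first two theorems.

The estimates come from a one-parameter family of conformally invariant integral identities (Lemma~\ref{lem1}). Two members of this family are the formulas used in \cite{AGI}, one of them due to Bismut \cite{B}. The use of the length of an eigenspinor as a conformal factor follows Hijazi. Theorem~\ref{th3} rests on a weighted divergence identity in the spirit of Gidas and Spruck \cite{GS}. The examples which prove sharpness are collected in the last section.

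\section{Preliminaries}

Let $\Omega=g(J\cdot,\cdot)$. The Lee form is defined by $d\Omega=\theta\wedge\Omega$. For a real 1-form $\alpha$ put $J\alpha=-\alpha\circ J$, so that $\alpha^{0,1}=\frac12(\alpha-iJ\alpha)$ and $dJd=2i\partial\db$ on functions. We denote the codifferential by $\delta$ and put $\Delta=\delta d$. The trace of a 2-form $\beta$ is given by $\beta\wedge\Omega=\frac12(\Lambda\beta)\Omega^2$. Differentiating $*\alpha=J\alpha\wedge\Omega$ we get
\begin{equation}\label{trace}
\Lambda\,dJ\alpha=-\delta\alpha-\langle\theta,\alpha\rangle .
\end{equation}

The conformal scalar curvature, that is, the scalar curvature of the canonical Weyl connection, is
\begin{equation}\label{k}
k=s-3\delta\theta-\tfrac32|\theta|^2 .
\end{equation}
Let $\rho=-i\partial\db\log\det(g_{i\bar j})$ be the Ricci form of the Chern connection. Its trace is related to $s$ by the standard formula (see \cite{G1,LY})
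\begin{equation}\label{chern}
2\Lambda\rho=s-\delta\theta+\tfrac12|\theta|^2=k+2\delta\theta+2|\theta|^2 .
\end{equation}
The norm on $\Kh$ is given by $|\psi|^2=|\psi^2|$. Hence $\rho=2\,dJd\log|e|$ for any local holomorphic frame $e$ of $\Kh$. Under a conformal change $\hat g=v^2g$ we have
\begin{equation}\label{conf}
\hat\theta=\theta+2\,d\log v,\qquad \hat s=v^{-3}(6\Delta+s)v,\qquad |\psi|_{\hat g}=v^{-1}|\psi| .
\end{equation}

We use two results of \cite{AGI} (Theorem~1.1 with its proof, and Lemma~3.1). First, if a compact complex spin surface has a Hermitian metric with $s>0$, then its plurigenera and all groups $H^i(M,\mathcal O(\Kh))$ vanish. Second, the square of a non-zero eigenvalue of $\Box$ is an eigenvalue of $\Box^2$ on sections of $\Kh$.

If $\mu>0$, a positive first eigenfunction $v$ of $6\Delta+s$ gives $\hat s>0$ in (\ref{conf}). So $\ker\Box=0$ by Hodge theory, and
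\begin{equation}\label{ray}
\lambda^2=\min\{\|\Box\psi\|^2:\ \psi\in\Gamma(\Kh),\ \|\psi\|=1\}\qquad\text{if }\mu>0 .
\end{equation}
Here and below $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$.

Finally, a Hermitian metric on a surface is Levi-Civita Ricci-flat iff $\rho=-\frac12(dJ\theta)^{1,1}$. By a theorem of He, Liu and Yang \cite[Theorem~1.2]{HLY}, a compact complex surface with such a metric is a Hopf surface, a torus, or a K3, Enriques or bi-elliptic surface.

\section{Proof of Theorems~\ref{th1}, \ref{th2} and \ref{th3}}

Let $\psi$ be a smooth section of $\Kh$ and $v=|\psi|$, a Lipschitz function. On $U=\{v>0\}$ there is a unique real 1-form $\alpha$ with $\db\psi=\alpha^{0,1}\otimes\psi$. It does not depend on the metric. Define bounded 1-forms
$$Y=v\alpha,\qquad W=v\theta+2\,dv$$
on $U$, extend them by zero, and put
$$\mathcal S=\int_M\big(6|dv|^2+sv^2\big),\qquad \mathcal K=\int_Mkv^2 .$$

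\begin{lem}\label{lem1}
We have
\begin{equation}\label{three}
\|\Box\psi\|^2=\|Y\|^2,\qquad \mathcal K=4(W,Y)-2\|W\|^2,\qquad \mathcal S=4(W,Y)-\tfrac12\|W\|^2 .
\end{equation}
Consequently, for every $\tau\in\R$,
\begin{equation}\label{id}
\|\Box\psi\|^2=\|Y-\tau W\|^2+\tfrac23\tau(1-\tau)\,\mathcal S+\tfrac16\tau(4\tau-1)\,\mathcal K .
\end{equation}
\end{lem}

\noindent{\it Proof:} The derivative of a Lipschitz section vanishes almost everywhere on its zero set. So $dv$ and $\db\psi$ vanish almost everywhere outside $U$. On $U$ we have $|\Box\psi|^2=2|\db\psi|^2=|Y|^2$, which gives the first formula.

Locally on $U$ write $\psi=\exp(w_1+iw_2)\,e$, where $e$ is a holomorphic frame and $w_1,w_2$ are real. Then $\alpha=dw_1+Jdw_2$ and $\log v=w_1+\log|e|$. Therefore
\begin{equation}\label{rho}
\rho=2\,dJ(d\log v-\alpha).
\end{equation}
Take the trace and use (\ref{trace}) and (\ref{chern}). With $\beta=2\alpha-\theta-2\,d\log v$ the result is
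\begin{equation}\label{kbeta}
k=2\delta\beta+2\langle\theta,\beta\rangle .
\end{equation}
Since $v\beta=2Y-W$, multiplication by $v^2$ gives
$$kv^2=2\delta(v^2\beta)+2\langle W,2Y-W\rangle\qquad\text{on }U.$$
The form $v^2\beta=4\re\langle\db\psi,\psi\rangle-v^2\theta-d(v^2)$ is smooth on $M$ and vanishes outside $U$. Its codifferential thus vanishes almost everywhere outside $U$, and has zero integral over $U$. This proves the second formula. The third follows from it, because by (\ref{k})
$$\tfrac32\|W\|^2=\int_M\Big(\tfrac32|\theta|^2v^2+3\langle\theta,d(v^2)\rangle+6|dv|^2\Big)=\mathcal S-\mathcal K .$$
By (\ref{three}) the last two terms of (\ref{id}) add up to $2\tau(W,Y)-\tau^2\|W\|^2$, and (\ref{id}) follows. \qed

In the limiting cases we shall meet sections satisfying
\begin{equation}\label{par}
|\psi|=1,\qquad \db\psi=\tau\,\theta^{0,1}\otimes\psi,\qquad \tau>0 .
\end{equation}
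These are the unit sections parallel for Gauduchon's connection $\nabla^{1-4\tau}$ \cite{G2}. The proof of $d\theta=0$ below is the argument of \cite[Lemma~3.3]{AGI}.

\begin{lem}\label{lem2}
Assume (\ref{par}). Then $d\theta=0$ and
\begin{equation}\label{kpar}
\rho=-2\tau\,dJ\theta,\qquad k=(4\tau-2)(\delta\theta+|\theta|^2).
\end{equation}
On the universal cover write $\theta=-d\log h$. Then $h^{2\tau}\psi^2$ is a holomorphic 2-form, and $g_0=hg$ is a K\"ahler metric with Ricci form $\rho_0=(4\tau-2)\,i\partial\db\log h$.
\end{lem}

\noindent{\it Proof:} The formulas (\ref{kpar}) are (\ref{rho}) and (\ref{kbeta}) with $v=1$, $\alpha=\tau\theta$. The first shows that $dJ\theta$, and hence $d\theta$, has type $(1,1)$. Also $d\theta\wedge\Omega=d^2\Omega=0$. So $d\theta$ is exact and anti-self-dual, and it vanishes. Now $d(h\Omega)=0$, $\db(h^\tau\psi)=0$ and $\rho_0=\rho-2i\partial\db\log h$. \qed

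\noindent{\it Proof of Theorem~\ref{th1}:} Clearly $\mu\ge\inf s$, and we may assume $\mu>0$. Let $\psi$ attain the minimum in (\ref{ray}). Formula (\ref{id}) with $\tau=\frac14$ reads
\begin{equation}\label{quarter}
\|\Box\psi\|^2=\|Y-\tfrac14W\|^2+\tfrac18\mathcal S .
\end{equation}
As $\mathcal S\ge\mu\|v\|^2=\mu$, this proves (\ref{main}).

Assume (i). Then $Y=\frac14W$, and $v$ minimizes the Rayleigh quotient of $6\Delta+s$. So $v$ is a smooth positive eigenfunction. By (\ref{conf}) the metric $\hat g=v^2g$ has $\hat s=\mu v^{-2}>0$, whence $g=\mu^{-1}\hat s\hat g$. Moreover $\psi$ satisfies (\ref{par}) for $\hat g$ with $\tau=\frac14$. By (\ref{kpar}), $\hat g$ is Levi-Civita Ricci-flat. Since the plurigenera vanish, the theorem of He, Liu and Yang shows that $M$ is a Hopf surface $\C^2_*/\Gamma$.

By Kodaira \cite{Ko}, in suitable coordinates $\Gamma$ contains a contraction $\gamma_0(z)=(c_1z_1+c_0z_2^m,c_2z_2)$, whose Jacobian is constant. Take $h$ and $g_0=h\hat g$ from Lemma~\ref{lem2} and write $h^{1/2}\psi^2=u\,dz_1\wedge dz_2$. The holomorphic functions $u$ and $1/u$ extend to $\C^2$ by Hartogs' theorem. Each $\gamma\in\Gamma$ multiplies $h$ by a positive constant, so $u\circ\gamma_0$ is a constant multiple of $u$. Evaluating at $0$ we get $u\circ\gamma_0=u$, and iterating $\gamma_0$ we see that $u$ is constant.

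Multiplying $h$ by a positive constant and $\psi$ by a unit complex number, we arrange that $\psi=h^{-1/4}e$, where $e^2=dz_1\wedge dz_2$. The invariance of $\psi$ now shows that each $j(\gamma)$ is a positive constant, that $\gamma^*h=j(\gamma)^2h$, and that the spin structure is standard. Finally $|dz_1\wedge dz_2|^2_{g_0}=h\cdot h^{-2}$, so $\det g_0$ is a constant multiple of $h$. The product $\hat s\hat g$ does not change when $\hat g$ is rescaled by a constant. This proves (ii).

Assume (ii) and put $h=\det g_0$. Then $\gamma^*h=j(\gamma)^2h$, so $\hat g$ and $h^{-1/4}e$ descend to $M$. This section has constant $\hat g$-length, because $\det\hat g=h^{-1}$. Let $\psi$ be its multiple of $\hat g$-length one. Then $\alpha=-\frac14d\log h=\frac14\hat\theta$. With respect to $g$ we have $v=(c\hat s)^{-1/2}$ and $\hat g=v^2g$. By (\ref{conf}), $Y=\frac14W$ and $(6\Delta+s)v=v/c$. Since $v>0$, it follows that $\mu=1/c>0$. Now (\ref{quarter}) gives $\|\Box\psi\|^2=\frac18\mu\|\psi\|^2$, which proves (i).

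The equality $\mu=\inf s$ holds iff the first eigenfunction $v$ is constant, that is, iff $\hat s$ is constant. An example is given in Section~4. \qed

For the remaining theorems we need a Bochner formula. Assume (\ref{par}) and keep the notation of Lemma~\ref{lem2}. Indices refer to a $g_0$-unitary frame $e_1,e_2$ of $T^{1,0}$, covariant derivatives are those of $g_0$, and repeated indices are summed. A vector field $V=V_{\bar i}e_i$ has $g$-divergence $\dv V=h^2\nabla_i(h^{-2}V_{\bar i})$. Put
$$x=\tfrac12|\theta|^2=\frac{h_ih_{\bar i}}h,\qquad y=\tfrac12\delta\theta,\qquad A_{ij}=h_{ij},\qquad \Phi_{i\bar j}=h(\log h)_{i\bar j}=h_{i\bar j}-\frac{h_ih_{\bar j}}h,$$
where $|\theta|$ and $\delta\theta$ are taken with respect to $g$. Define vector fields $\xi$ and $\zeta$ by
$$\xi_{\bar i}=h_{\bar i},\qquad \zeta_{\bar i}=\overline{A_{ij}}\,h_j+2\tau\big(\Phi_{j\bar i}h_{\bar j}-\Phi_{j\bar j}h_{\bar i}\big).$$
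They are unchanged when $h$ is multiplied by a constant, so they descend to $M$. As $\xi+\bar\xi=-\theta^\#$ and $\dv\xi=h_{i\bar i}-2x$ is real, we have
\begin{equation}\label{divxi}
\dv\xi=y,\qquad h_{i\bar i}=2x+y,\qquad \Phi_{i\bar i}=x+y .
\end{equation}
At a given point we choose the frame so that $h_1=\sqrt{hx}$ and $h_2=0$. Differentiating $x$ we get there
\begin{equation}\label{dx}
x_i=\sqrt{x/h}\,(A_{i1}+\Phi_{i\bar1}).
\end{equation}

\begin{lem}\label{lem3}
Assume (\ref{par}). In the above frame, with $|A|^2=\sum_{i,j}|A_{ij}|^2$,
\begin{equation}\label{boch}
\dv\zeta=|A|^2+4\tau\big(\Phi_{1\bar1}^2+|\Phi_{2\bar1}|^2-y\Phi_{1\bar1}\big)+\bar\xi(y).
\end{equation}
\end{lem}

\noindent{\it Proof:} The Ricci tensor of $g_0$ is $(4\tau-2)\Phi_{i\bar j}/h$. The Ricci identity and (\ref{divxi}) give
$\nabla_i\overline{A_{ij}}=(2x+y)_{\bar j}+(4\tau-2)\Phi_{i\bar j}h_{\bar i}/h$.
Hence, by (\ref{dx}), the field with components $\overline{A_{ij}}h_j$ has divergence
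$$|A|^2+2x(\overline{A_{11}}+\Phi_{1\bar1})+\bar\xi(y)+(4\tau-2)x\Phi_{1\bar1}-2x\overline{A_{11}}
=|A|^2+4\tau x\Phi_{1\bar1}+\bar\xi(y).$$
With $f=\log h$ we have $h^{-2}(\Phi_{j\bar i}h_{\bar j}-\Phi_{j\bar j}h_{\bar i})=f_{j\bar i}f_{\bar j}-f_{j\bar j}f_{\bar i}$. When $\nabla_i$ is applied, the third derivatives cancel because $\partial\db f$ is closed. So the field in parentheses has divergence
$$\sum_{i,j}|\Phi_{i\bar j}|^2-(x+y)^2=2\big(\Phi_{1\bar1}^2+|\Phi_{2\bar1}|^2-(x+y)\Phi_{1\bar1}\big).$$
Adding $2\tau$ times this to the previous expression gives (\ref{boch}). \qed

\begin{lem}\label{lem4}
Assume (\ref{par}). If $\delta\theta=0$ and $|\theta|$ is a positive constant, then $M$ is a Berger--Hopf surface of parameter $q=\frac1{2\tau}$.
\end{lem}

\noindent{\it Proof:} Rescale $g$ and $\psi$ so that $|\theta|=2$. Then $x=2$ and $y=0$. Integration of (\ref{boch}) gives $A=0$ and $\Phi_{1\bar1}=\Phi_{2\bar1}=0$. So $\Phi_{2\bar2}=2$, and the $g_0$-Hessian of $h$ is $2g_0$. By the conformal change formula for the Levi-Civita connection, this says that $\theta$ is parallel for $g$.

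The universal cover is therefore a product $\R\times N$, and $g_0=dR^2+R^2g_N$ with $R^2=h$. Since this cone is K\"ahler, $N$ is a complete simply connected Sasakian 3-manifold. If $\kappa$ is its transverse Gauss curvature, the Ricci form of the cone is $\frac12(\kappa-4)\,i\partial\db\log h$. By Lemma~\ref{lem2}, $\kappa=8\tau=4/q$. A complete simply connected Sasakian 3-manifold of constant transverse curvature is determined by that constant \cite{T}. Hence the universal cover is holomorphically isometric to $(\C^2_*,q\,g_q)$, and we may take $h=r^{2q}$.

A deck transformation is holomorphic and multiplies $r$ by a constant. By the theorems of Hartogs and Liouville it is linear, so it lies in $\R_+\cdot U(2)$. The holomorphic forms $h^{2\tau}\psi^2=r^2\psi^2$ and $dz_1\wedge dz_2$ both have length proportional to $r^2$, so their ratio is constant. Thus $\psi$ is a constant multiple of $r^{-1}e$. Its invariance shows that the deck group lies in $\R_+\cdot SU(2)$ and that the spin structure is standard. \qed

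\noindent{\it Proof of Theorem~\ref{th2}:} We have $\mu\ge a>0$. Let $\psi$ attain the minimum in (\ref{ray}), so that $\mathcal S\ge a$ and $\mathcal K\ge b$. For $\frac14\le\tau\le1$ the coefficients of $\mathcal S$ and $\mathcal K$ in (\ref{id}) are non-negative. Hence
\begin{equation}\label{tau}
\lambda^2\ge\|Y-\tau W\|^2+\tfrac16(4a-b)\tau-\tfrac23(a-b)\tau^2 .
\end{equation}
The choices $\tau=\frac14$ and $\tau=1$ give the first and the last case of (\ref{two}). If $-2a\le b\le\frac47a$, we take
$$\tau=\frac{4a-b}{8(a-b)}\in[\tfrac14,1].$$
The last two terms of (\ref{tau}) then add up to $\frac23(a-b)\tau^2=F(a,b)$.

Suppose that equality holds in this range. Then $Y=\tau W$, and (\ref{three}) gives in turn
$$\|W\|^2=\tfrac23(a-b),\qquad \mathcal S=(4\tau-\tfrac12)\|W\|^2=a,\qquad \mathcal K=(4\tau-2)\|W\|^2=b .$$
Therefore $v$ is constant, $s\equiv a$, $k\equiv b$, and a multiple of $\psi$ satisfies (\ref{par}). If $b\ne0$, then $\tau\ne\frac12$. By (\ref{kpar}) and (\ref{k}), both $\delta\theta+|\theta|^2$ and $3\delta\theta+\frac32|\theta|^2$ are constant. So $\delta\theta$ is constant, hence zero, and $|\theta|^2=\frac23(a-b)>0$. By Lemma~\ref{lem4}, $M$ is a Berger--Hopf surface with the stated parameter. The converse, and the sharpness for all $(a,b)$, are shown in Section~4. \qed

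\noindent{\it Proof of Theorem~\ref{th3}:} By the proof of Theorem~\ref{th1}, $v$ and $s$ are constant and a multiple of $\psi$ satisfies (\ref{par}) with $\tau=\frac14$. Formulas (\ref{k}) and (\ref{kpar}) give
$$s=2\delta\theta+\tfrac12|\theta|^2=4y+x .$$
So $|\theta|^2$ has mean value $2s$, and equals $2s$ if $\delta\theta=0$. Rescale so that $s=1$. Then $y=\frac14(1-x)$, and the hypothesis says that $x\ge\frac38$.

Put $\ell=\re A_{11}+\Phi_{1\bar1}$. By (\ref{dx}), $\re\xi(x)=x\ell$ and
$$\re\zeta(x)=x\sum_i\re\Big[(A_{i1}+\Phi_{i\bar1})\overline{(A_{i1}+\tfrac12\Phi_{i\bar1})}\Big]-\tfrac12x(x+y)\ell .$$
Consider the Hermitian form
$$B(p,p')=|p|^2+|p'|^2-\tfrac58\re\big[(p+p')\overline{(p+\tfrac12p')}\big]
=\tfrac38|p|^2-\tfrac{15}{16}\re(p\overline{p'})+\tfrac{11}{16}|p'|^2 .$$
It is positive definite, since $15^2<4\cdot6\cdot11$. From (\ref{boch}) we obtain
\begin{align*}
x^{5/8}\re\dv(x^{-5/8}\zeta)={}&B(A_{11},\Phi_{1\bar1})+B(A_{21},\Phi_{2\bar1})+|A_{12}|^2+|A_{22}|^2\\
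&-y\Phi_{1\bar1}+\tfrac1{16}(x+5y)\ell .
\end{align*}
Furthermore,
$$0\le B\big(A_{11}+\tfrac y4,\Phi_{1\bar1}-\tfrac y4\big)=B(A_{11},\Phi_{1\bar1})-y\Phi_{1\bar1}+\tfrac{27}{64}y\ell+\tfrac18y^2 .$$
Since $\frac1{16}(x+5y)-\frac{27}{64}y=\frac1{256}(23x-7)$, it follows that
\begin{equation}\label{in1}
\re\dv(x^{-5/8}\zeta)\ge x^{-5/8}\Big(\frac{23x-7}{256}\,\ell-\frac{y^2}8\Big).
\end{equation}
Now let
$$D(x)=\frac{34-x^{-5/8}(9+25x)}{120},\qquad H(x)=D(x)+\frac{x^{-5/8}(1-x)}{32}.$$
Then $xD'=\frac1{64}x^{-5/8}(3-5x)$ and $xH'=\frac1{256}x^{-5/8}(7-23x)$. By (\ref{divxi}), $\re\dv(H(x)\xi)=xH'\ell+Hy$. Adding this to (\ref{in1}) and integrating over $M$, we get
\begin{equation}\label{in2}
0\ge\int_M(1-x)D(x).
\end{equation}
The function $D$ increases on $(0,\frac35]$, decreases on $[\frac35,\infty)$ and vanishes at $1$. Also $D(\frac38)>0$, because $(8/3)^{5/8}<1.85$ and $1.85\cdot\frac{147}8<34$. Hence $(1-x)D(x)>0$ whenever $x\ge\frac38$ and $x\ne1$. So (\ref{in2}) forces $x\equiv1$ and $y\equiv0$, and Lemma~\ref{lem4} completes the proof. \qed

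\section{Examples}

The metrics $g_q$ are known. Up to scale, $g_2$ is the Levi-Civita Ricci-flat metric of Liu and Yang \cite{LY}, and the whole family appears in \cite{WY} as Ricci-flat metrics for Gauduchon's connections. We compute their first Dolbeault eigenvalue for $\frac12\le q\le2$.

The K\"ahler form of $g_q$ is $\frac1{4q}r^{-2q}dJd\,r^{2q}$. So $\theta=-2q\,d\log r$, $|\theta|^2=4q$ and $\delta\theta=0$. The metric is the product of a line and a Berger sphere, and with (\ref{k}) we get
$$s=8-2q,\qquad k=8-8q .$$
The section $\psi=r^{-1}e$ descends to every Berger--Hopf surface. It has $\alpha=-d\log r$ and $|\alpha|^2=1/q$, so $\lambda^2\le1/q$. For $\frac12\le q\le2$ the ratio $k/s$ runs over $[-2,\frac47]$, and $F(8-2q,8-8q)=1/q$. Thus by (\ref{two})
$$\lambda^2=\frac1q=F(s,k),\qquad \tfrac12\le q\le2 .$$
After rescaling, these surfaces give equality in (\ref{two}) throughout the middle range.

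For $q=2$ we have $\lambda^2=\frac18s$ and $k=-2s$. This gives equality in both inequalities (\ref{main}). Scaled so that $s=a$, it also gives equality in (\ref{two}) for all $b\le-2a$. For $q=\frac12$ we have $\lambda^2=\frac12k$ and $s=\frac74k$. Scaled so that $k=b$, it gives equality for all $b\ge\frac47a$. This completes the proofs of Theorems~\ref{th1} and~\ref{th2}. Note also that $\lambda^2<\frac16s$ for $1<q\le2$, so the first inequality in (\ref{old}) is false without its hypothesis on $k$.

The equality $\lambda^2=\frac18\mu$ is much less rigid. Let $\Gamma$ be generated by $z\mapsto z/2$ and let $\phi$ be any smooth real function on $\C^2_*/\Gamma$. For small $\varepsilon$, the K\"ahler metric $g_0$ with potential $r^4(1+\varepsilon\phi)$ satisfies condition (ii) of Theorem~\ref{th1}, since $\hat g$ is $C^2$-close to a multiple of $g_2$.

\medskip
{\bf Remark:} No estimate of the form $\lambda^2\ge c\inf s$ with $c>0$ holds in complex dimension three. The twistor space $\pi:Z\to\C P^1$ of a flat 4-torus has the product metric of $S^2\times T^4$ as a Hermitian metric of positive scalar curvature. Its canonical bundle has the square root $\pi^*\mathcal O(-2)$. By the Leray spectral sequence, $H^1(Z,\pi^*\mathcal O(-2))$ contains $H^1(\C P^1,\mathcal O(-2))\ne0$, so $\lambda=0$.

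\end{document}
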